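\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[round]{natbib}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{alemma}{Lemma}[section]

\newcommand{\cav}{\operatorname{cav}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Paying in Advance: Dynamic Persuasion without Promises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what a principal must be able to commit to when she steers a forward-looking agent with information about a fixed state.
The agent moves through an arbitrary decision tree, and both parties have arbitrary preferences.
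We show that promises beyond the current period are never needed: some optimal policy leaves the agent no rent along its path, and the principal never wants to revise it.
With one-period commitment, all that she loses is the threat to fall silent after disobedience.
This loss is zero in every stationary problem, where even one-period commitment becomes unnecessary as actions become frequent.
In stopping problems with a \emph{dead end}, every equilibrium generically yields the full-commitment payoff, and single-peakedness of the principal's payoff cannot be dropped.
The accelerator of Chen and Liu (2026), which was claimed to require dynamic commitment, can be implemented by gradual good news.
A single piece of outside news, however, can make promises indispensable.
\end{abstract}

\section{Introduction}

An advisor who cannot pay for effort can often reward it with information.
A supervisor keeps a student working by promising an assessment of his project, and a service provider keeps a customer by promising to say more about its product.
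Such arrangements rest on two kinds of commitment.
The principal must keep her \emph{promises}, delivering information after the agent has already paid for it.
She must also carry out her \emph{threats}, withholding information from a disobedient agent even when she would then like to provide it.

This paper determines which of these commitments matter.
Most of the theory of dynamic persuasion assumes both, although the relationships it describes are precisely those in which formal contracts are unavailable.
Existing results that remove the assumption concern an agent who decides when to stop, and they point in different directions.
\citet{KS} and \citet{KSZ} find that dynamic commitment is dispensable.
\citet{CL} conclude that it is essential once the agent's effort is productive in its own right.

We study an agent who moves through an arbitrary decision tree.
He may work, pause, switch projects, or act repeatedly over an infinite horizon.
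Payoffs depend on his whole sequence of actions and on a fixed state, about which the principal can run any experiment.
We compare full commitment with a \emph{spot game}, in which the principal can only pledge an experiment to be run after the agent's current action.
She can never bind herself to keep anything secret.

Theorem~\ref{thm:main} shows that longer promises are worthless in every such problem.
Some optimal policy is \emph{prepaid}: whenever the agent is about to act, he expects exactly what he could obtain by never listening again.
The principal then owes him nothing on which she could default.
Two conclusions follow.
The commitment value solves a Bellman equation in beliefs, with no promised utility.
Moreover, the principal's best equilibrium payoff in the spot game is the value of the commitment problem with a single change: the agent's outside option becomes the payoff he can secure against the harshest credible punishment.
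Her own incentives impose no further constraint along the path.
If she can also pledge to walk away, she obtains the full-commitment value.

We then identify two broad classes in which the threat is unnecessary as well.
The first consists of stopping problems with a dead end, where the principal wants the agent to continue until some date and no longer.
With any finite number of states, the spot game attains the commitment value, and in the absence of payoff ties \emph{every} equilibrium does so (Theorem~\ref{thm:dead}).
Conversely, if the principal's payoff is not single-peaked, there is an agent against whom commitment is strictly valuable.
For the bandit model of \citet{CL}, we give a sequentially optimal implementation of the optimal policy in closed form, which shows that their impossibility claim does not hold as stated.

The second class consists of all stationary problems, including repeated decisions and decisions with irreversible options.
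The spot game attains the commitment value for all payoffs and all discount rates.
As actions become frequent, the pledge can be dropped too: a principal who merely chooses a public experiment in each period obtains the commitment value in the limit (Theorem~\ref{thm:stationary}).

The argument behind these results is geometric.
Consider the set of all triples consisting of a belief and the two parties' payoffs under some obedient policy.
We show that every extreme point of this set gives the agent zero rent.
Since writing a triple as an average of extreme points amounts to running an experiment, any rent can be paid out at once, in information, at no cost to either party.

Finally, we locate the limits of prepayment.
One public coin toss, unrelated to the state, can make the principal's entire gain depend on a long-term promise.
When the state follows a Markov chain, the argument survives in part: a promise need be outstanding only while the agent has ruled out some state.

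\subsection{Related Literature}

We contribute to the work that extends Bayesian persuasion \citep{KG} to a long-lived, forward-looking receiver \citep{ES,Ball,ZMRT,Liu,CL}.
Three comparisons are most useful: with earlier results on sequential optimality, with the recursive approach to informational contracts, and with persuasion games that lack commitment.

\citet{KS} and \citet{KSZ} are the closest papers.
The idea that a principal can discipline her future self by spreading interim beliefs until the agent's surplus vanishes is due to them.
The first paper develops it for a designer who wants to prolong attention.
The second treats stopping problems with general preferences and reports, crediting the first, that optimal outcomes in that framework are also subgame-perfect outcomes of an experiment-selection game.
For stopping problems, the sequential optimality in Theorem~\ref{thm:main}(i) is therefore essentially theirs, and Proposition~\ref{prop:goodnews} applies their idea in a model where it was thought to fail.
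We go beyond stopping problems to arbitrary decision trees, where a disobedient agent remains in the relationship and must be punished credibly.
Theorem~\ref{thm:dead}(iii) shows that this requirement can create a commitment gap even in a stopping problem, if an agent who ignores a recommendation to stop keeps his access to the principal.
To our knowledge, the extreme-point lemma, the formula for the best equilibrium payoff, the uniqueness and necessity statements of Theorem~\ref{thm:dead}, and Theorem~\ref{thm:stationary} are new.

\citet{ZMRT} solve a repeated problem with two states under commitment, using the belief and the agent's promised utility as state variables.
Their optimal policy converts promised utility into immediate information, and Theorem~\ref{thm:main} shows that this feature is general.
Their working paper also remarks that a trigger strategy can partly replace commitment.
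Theorem~\ref{thm:stationary} establishes subgame-perfect implementation for any finite number of states and any payoffs.
Promised utility is also the state variable of \citet{BCMM}, whose sender observes a fresh state in every period.

\citet{OSZ} and \citet{BRV} study persuasion without commitment in the presence of outside news, which lies beyond Theorem~\ref{thm:main} for the reason given in Section~\ref{sec:news}.
\citet{EsS} and \citet{CKM} limit the speed of information and focus on Markov equilibria.
\citet{TS} give an example in which the threat to withhold information is not credible.
Our theorem shows that, with a fixed state and one-period pledges, this is the only obstacle.

Our question parallels that of \citet{FHM}, who ask when short-term monetary contracts replicate long-term ones.
Releasing information in small steps to overcome hold-up appears in \citet{HS}, where the buyer pays with money.
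The equilibrium constructions use the methods of \citet{Harris}, \citet{Abreu}, and \citet{APS}.

\bigskip
Section~\ref{sec:model} describes the game and the commitment benchmark.
Section~\ref{sec:main} presents the general theorem.
Sections~\ref{sec:dead} and~\ref{sec:stationary} treat dead ends and stationary problems, Section~\ref{sec:news} considers news and changing states, and Section~\ref{sec:conclusion} concludes.
All proofs are in the Appendix.

\section{Model}
\label{sec:model}

\subsection{The Persuasion Game}

A principal (she) faces an agent (he) in periods $t=0,1,\ldots$, and there are no transfers.
A state $\theta$ is drawn once from a finite set $\Theta$ according to a full-support prior $\mu_0$.
In each period the agent takes a publicly observed action.
A \emph{node} $h$ lists his past actions, $A(h)$ is the finite nonempty set of actions available at $h$, and $ha$ is the node that follows action $a$.
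A \emph{play} $\omega$ is an infinite path in this tree, and $\Omega_h$ is the set of plays through $h$.

The agent receives $v_\theta(\omega)$ and the principal receives $w_\theta(\omega)$.
We assume only that these functions are continuous in the product topology.
This allows finite horizons, unequal discount rates, and payoffs that are not separable over time.
It also allows a random event that ends the relationship, such as a breakthrough.
A play then lists the actions taken until the event occurs, and payoffs are date-zero expectations.\footnote{If the hazard rate of the event depends on $\theta$, a ``belief'' below is the posterior computed from the principal's experiments alone. The probabilities of survival are already contained in $v_\theta$ and $w_\theta$.}

An \emph{experiment} maps states to distributions over a finite set of messages.
Experiments and their results are public, and the principal chooses them without seeing the state, so the parties share a belief $\mu\in\Delta(\Theta)$.
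Choosing an experiment is the same as choosing a \emph{splitting} of $\mu$, that is, a finitely supported distribution of posteriors with mean $\mu$.

In the \emph{spot game}, a period that begins at node $h$ has three stages.
\begin{enumerate}
\item The principal runs an experiment, and its result is observed.
\item She announces a \emph{pledge}, which names an experiment $\sigma_a$ for each $a\in A(h)$.
\item The agent chooses an action $a$, and the result of $\sigma_a$ is observed.
\end{enumerate}
A pledge expires within the period.
It cannot withhold anything, because the principal may reveal more in the next period before the agent moves again.
In a stopping problem, a pledge is simply a test that takes one period to complete.
In the \emph{game without pledges}, every $\sigma_a$ must be uninformative.
An \emph{equilibrium} is a subgame-perfect equilibrium, with payoffs evaluated at the public belief.
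The agent may randomize, and the principal's public lotteries are part of her experiments.

\subsection{Benchmark: Full Commitment}

For $q\in\R_+^\Theta$, write $v(q,\omega)=\sum_\theta q(\theta)v_\theta(\omega)$, and define $w(q,\omega)$ in the same way.
If the agent hears nothing more after node $h$, he obtains
\[
V_h(q)=\max_{\omega\in\Omega_h}v(q,\omega).
\]
His \emph{rent} at a history with node $h$ and belief $\mu$ is his expected payoff minus $V_h(\mu)$.

It is useful to allow other payoffs from disobedience.
An \emph{outside option} is a family $O=(O_h)$ of continuous convex functions on $\Delta(\Theta)$ such that
\[
O_h\geq V_h\quad\text{and}\quad O_h\geq O_{ha}\qquad\text{for all }h\text{ and all }a\in A(h).
\]
We extend each $O_h$ to $\R_+^\Theta$ with homogeneity of degree one.
The family $V$ is an outside option, since taking an action can only narrow the set of plays.

An \emph{outcome} at $h$ is a distribution $\rho$ on $\Theta\times\Omega_h$.
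It is \emph{$O$-obedient} if, for every node $g$ equal to or following $h$ and every $a\in A(g)$,
\begin{equation}
\label{eq:obedience}
\int_{\Theta\times\Omega_{ga}}v_\theta(\omega)\,d\rho\;\geq\;O_g\big(\rho(\cdot\times\Omega_{ga})\big).
\end{equation}
Each outcome determines a triple $x=(\mu_x,v_x,w_x)$, consisting of its marginal on $\Theta$ and the two expected payoffs.
Let $K_h^O$ be the set of triples of $O$-obedient outcomes, and define
\[
W_h^O(\mu)=\max\{w_x:x\in K_h^O,\ \mu_x=\mu\},
\qquad
M_h^O=\{x\in K_h^O:w_x=W_h^O(\mu_x)\}.
\]
We omit the superscript when $O=V$, and we omit the subscript at the initial node.

The \emph{commitment value} is $W(\mu_0)$.
Indeed, suppose the principal commits to a policy that specifies an experiment after every history.
Condition \eqref{eq:obedience} with $O=V$ is necessary, because the agent can always stop listening.
It is sufficient, because she can recommend actions one at a time and fall silent after the first disobedience.

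\section{Persuasion without Promises}
\label{sec:main}

We state the general result and then describe the two lemmas on which it rests.

\subsection{The Main Theorem}

Consider an obedient policy and the histories on its path at which the agent is about to act.
The policy is \emph{prepaid} if the agent's rent is zero at all of these histories.
It is \emph{sequentially optimal} if at all of them the principal expects $W_h(\mu)$, so that she would not gain by replacing the continuation with any other obedient policy.

Let $E_h$ be the set of triples generated by equilibria of the spot game that start at node $h$.
The Appendix shows that $E_h$ is compact and contains a triple for every belief.
Define
\begin{equation}
\label{eq:Ostar}
O_h^*(\mu)=\max_{a\in A(h)}\ \min\{v_y:y\in\conv E_{ha},\ \mu_y=\mu\}.
\end{equation}
This is what the agent can secure when each action is followed by the pledge and the equilibria that are worst for him.

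\begin{theorem}
\label{thm:main}
For every decision tree and all payoffs, the following statements hold.
\begin{enumerate}
\item[(i)] Some optimal policy is prepaid and sequentially optimal. The commitment value satisfies $W_h=\cav\widehat W_h$, where $\cav$ denotes the concave envelope and
\begin{equation}
\label{eq:bellman}
\widehat W_h(\mu)=\sup\big\{\E_P W_{ha}:\ a\in A(h),\ P\text{ a splitting of }\mu,\ \E_P V_{ha}\geq V_h(\mu)\big\}.
\end{equation}
\item[(ii)] The family $O^*$ is an outside option, and the principal's best equilibrium payoff in the spot game is $W^{O^*}(\mu_0)$.
\item[(iii)] If a pledge may also specify that, after certain actions, the principal leaves and runs no experiment ever again, then her best equilibrium payoff is $W(\mu_0)$.
\end{enumerate}
\end{theorem}

The constraint in \eqref{eq:bellman} describes an agent who expects the next experiment to be the last.
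Part (i) thus says that the principal does as well against an agent who trusts her for one period as against one who trusts her forever.

Part (ii) identifies the entire cost of limited commitment.
In a self-enforcing agreement one ordinarily has two families of constraints, one for each party.
Here the principal's family is redundant, and the only difference from full commitment is that $O^*$ replaces $V$.
Part (iii) shows that a right to walk away removes this difference.

\subsection{Promises: Rent as an Unresolved Lottery}

Let $X_h^O$ be the set of extreme points of $K_h^O$ that belong to $M_h^O$.

\begin{lemma}
\label{lem:extreme}
For every outside option $O$ and node $h$, the set $K_h^O$ is compact and convex. Moreover:
\begin{enumerate}
\item[(i)] Every extreme point $x$ of $K_h^O$ satisfies $v_x=O_h(\mu_x)$ and lies in $K_{ha}^O$ for some action $a$. Fix such an action and call it $a(x)$.
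\item[(ii)] Every point of $M_h^O$ is a finite convex combination of points of $X_h^O$. Every $x\in X_h^O$ is a finite convex combination of points of $X_{ha(x)}^O$.
\end{enumerate}
\end{lemma}

The intuition for part (i) is as follows.
Rent cannot disappear merely because time passes, since each action weakly lowers the outside option.
A positive rent must therefore come from some future message.
Until that message arrives, all obedience constraints are slack, and so a small part of its content can be revealed today without upsetting any of them.
This writes the triple as an average of two other feasible triples.

Part (ii) lets the principal move from one optimal extreme point to the next.
If a continuation with zero rent were suboptimal, she could replace it with a better one.
The replacement could not hurt the agent, who is already at his outside option, and hence it would leave all earlier incentives intact.

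\subsection{Threats: From Sequential Optimality to Equilibrium}

Sequential optimality concerns only the path.
An equilibrium must also specify what follows disobedience, and the next lemma shows that nothing else remains to be checked.

\begin{lemma}
\label{lem:threat}
Let $O$ be $V$ or $O^*$.
Suppose that for every node $h$, every $x\in X_h^O$, and every action $a'\neq a(x)$, there is a triple $y\in\conv(E_{ha'}\cup M_{ha'}^O)$ with $\mu_y=\mu_x$ and $v_y\leq v_x$.
Then $M_h^O\subseteq E_h$ for every $h$.
\end{lemma}

Taking $O=V$ and $y\in M_{ha'}$ gives a test that involves only commitment solutions.
Suppose the agent disobeys and the principal starts afresh with a policy that is optimal at the new node.
If she can always do so without giving him more than he had before, the spot game attains the commitment value.
We apply this test in the next two sections.

\section{Dead Ends}
\label{sec:dead}

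\subsection{The Equilibrium Payoff}

In a \emph{stopping problem}, the agent chooses at each date $t<T$ whether to stop or continue, and he must stop at $T$.
Payoffs $v_\theta(t)$ and $w_\theta(t)$ depend on the stopping date.
We assume that an agent who has no reason to continue today has none later, unless he learns something.

\begin{assumption}
\label{as:monotone}
For every belief $\mu$, if $v(\mu,t+1)\leq v(\mu,t)$, then $v(\mu,s+1)<v(\mu,s)$ whenever $t<s<T$.
\end{assumption}

The problem has a \emph{dead end} if there is a date $t^*$ such that every $w_\theta$ is nondecreasing up to $t^*$ and nonincreasing afterward.
Monotone objectives are the cases $t^*=0$ and $t^*=T$.
The problem has \emph{no ties} if $v_\theta(t+1)\neq v_\theta(t)$ and $w_\theta(t+1)\neq w_\theta(t)$ for all $\theta$ and all $t<T$.

\begin{theorem}
\label{thm:dead}
Consider stopping problems that satisfy Assumption~\ref{as:monotone}.
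\begin{enumerate}
\item[(i)] If there is a dead end, some equilibrium of the spot game gives the principal $W(\mu_0)$.
\item[(ii)] If in addition there are no ties, every equilibrium gives her $W(\mu_0)$.
\item[(iii)] Conversely, let $w$ be a continuous function on an interval of calendar time that is not quasi-concave. There are four decision dates and a two-state problem on these dates, with $w_\theta=w$, in which every equilibrium gives her strictly less than $W(\mu_0)$.
\end{enumerate}
\end{theorem}

An agent who quits too early needs no punishment, so the only concern is an agent who continues when told to stop.
After $t^*$, the principal wants him to stop as soon as possible, and her silence is credible.
Before $t^*$, she would like him to continue.
If her best policy for tomorrow made continuing worthwhile for him, she would not have told him to stop today.

When her payoff has a trough, this reasoning breaks down.
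She may prefer the agent to stop at once and yet, once he has continued, wish to tell him whether to cross the trough.
He then waits for this information.

Uniqueness follows from prepayment.
A small change to a prepaid policy makes each step strictly worthwhile for the agent on the strength of the current pledge alone, whatever he expects afterward.

\subsection{The Accelerator: Implementation by Gradual Good News}

In the continuous-time bandit model of \citet{CL}, the state is a project quality $\theta\in\{H,L\}$, and $\mu$ is the probability of $H$.
The marginal payoffs from experimenting until date $t$ are
\begin{align*}
v_\theta'(t)&=e^{-rt}\big[p_0e^{-\lambda t}(\lambda y_\theta-(\lambda+r)z)-(1-p_0)rz\big],\\
w'(t)&=e^{-rt}\big[p_0e^{-\lambda t}(\lambda Y-(\lambda+r)Z)-(1-p_0)rZ\big].
\end{align*}
Here $p_0$ is the probability that the project is feasible, $\lambda$ is the breakthrough rate, $y_H>y_L$ and $Y$ are the rewards, and $z,Z>0$ are the safe payoffs.
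The function $v(\mu,\cdot)$ is strictly single-peaked, with a peak $\tau(\mu)$ that is nondecreasing in $\mu$.
The function $w$ peaks at $t^*=\tau(\mu^*)$, where $\tau(0)<t^*<\tau(1)$.

Let $\mu_0<\mu^*$ and $t_0=\tau(\mu_0)$.
Theorem~1 of \citet{CL} shows that the optimal outcome is unique and has the following properties.
The agent stops either at an \emph{early} date $t_b\in[t_0,t^*)$, which is used only in state $L$, or at one of at most two \emph{late} dates in $[t^*,\tau(1)]$.
The posterior $\nu$ conditional on a late date $s$ satisfies $\tau(\nu)=s$.
The agent's expected payoff is $v(\mu_0,t_0)$.

Their Proposition~3 asserts that no sequentially optimal policy implements this outcome.
We construct one.
Let $b$ be the probability of the early date, let $\mu_b=\mu_0/(1-b)$, and let $G$ be the agent's expected payoff conditional on a late date.

\begin{proposition}
\label{prop:goodnews}
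The function
\begin{equation}
\label{eq:S}
S(t)=\frac{b}{1-b}\cdot\frac{v_L(t)-v_L(t_b)}{G-v(\mu_b,t)}
\end{equation}
decreases from $1$ to $0$ on $[t_0,t_b]$.
Draw the stopping date from the optimal outcome.
If it is late, announce it at an independent random time with survival function $S$.
If nothing has been announced by $t_b$, recommend stopping.
This policy is obedient, prepaid, and sequentially optimal, and it implements the optimal outcome.
\end{proposition}

The stopping dates are exactly those of the one-shot accelerator, but information arrives continuously.
In the absence of good news, the agent's belief falls from $\mu_0$ to $0$, at the speed that keeps him indifferent.
The impossibility argument in \citet{CL} requires the agent to be indifferent between continuing and stopping at every history at which he continues.
That requirement fails after good news.
The agent then strictly prefers to continue, but he would do so with no further help, and the principal cannot take this surplus from him.

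Their Proposition~3 also describes a policy of gradual \emph{bad} news.
That policy is the right prediction for the game without pledges.
The mechanism is similar to the pipetting of \citet{OSZ}.

\begin{proposition}
\label{prop:nopledge}
Consider a two-state stopping problem with $v(\mu,t+1)-v(\mu,t)=k_t(\mu-m_t)$, where $k_t>0$ and $m_t$ is strictly increasing.
Let $w$ be state-independent, strictly increasing up to $t^*<T$, and strictly decreasing afterward, and let $\mu_0<m_{t^*}<1$.
In every equilibrium of the game without pledges, the agent stops no later than $t^*$, he stops exactly at $t^*$ in state $H$, and he continues beyond each date $t<t^*$ with probability $\mu_0/\max\{\mu_0,m_t\}$.
\end{proposition}

On a fine grid of dates without ties, the bandit model satisfies the hypotheses of both Theorem~\ref{thm:dead}(ii) and Proposition~\ref{prop:nopledge}.
The two equilibrium payoffs remain bounded apart as the grid is refined (Appendix~\ref{app:nopledge}).
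Thus a test that takes any positive length of time is worth as much as unlimited commitment, while instantaneous tests are worth strictly less.

\section{Stationary Problems}
\label{sec:stationary}

In a \emph{stationary problem}, the agent chooses from the same finite set $A$ in every period.
Some actions may be \emph{irreversible}, in the sense that once taken they must be repeated forever.
Periods have length $\Delta$, the discount factors are $\delta_i=e^{-r_i\Delta}$ with $r_A,r_P>0$, and
\[
v_\theta(\omega)=(1-\delta_A)\sum_{t\geq0}\delta_A^tf_A(\theta,a_t),
\qquad
w_\theta(\omega)=(1-\delta_P)\sum_{t\geq0}\delta_P^tf_P(\theta,a_t).
\]
The flow payoffs $f_A$ and $f_P$ are arbitrary.
The class contains the model of \citet{ZMRT}, as well as discounted problems in which the agent waits before making a final decision.
Let $W^\Delta$ be the commitment value at $\mu_0$, and let $N^\Delta$ be the principal's best equilibrium payoff in the game without pledges.

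\begin{theorem}
\label{thm:stationary}
In every stationary problem:
\begin{enumerate}
\item[(i)] For every $\Delta>0$, some equilibrium of the spot game gives the principal $W^\Delta$.
\item[(ii)] As $\Delta\to0$, both $W^\Delta$ and $N^\Delta$ converge, and their limits are equal.
\end{enumerate}
\end{theorem}

For part (i), the principal responds to disobedience by repeating her offer.
Nothing has changed, so the offer is still optimal for her.
It is prepaid, so it holds the agent to the payoff he would receive under permanent silence.

For part (ii), she slows the prepaid policy down.
After each compliant action, she runs the next experiment only with a small probability.
Honoring a single installment then costs her little, and the prospect of continuing the relationship is enough to enforce it.
This argument has no counterpart at a dead end, where cooperation unravels backward from $t^*$, as in Proposition~\ref{prop:nopledge}.

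\section{Outside News and Changing States}
\label{sec:news}

Prepayment requires that information due tomorrow can be partly delivered today.
This may be impossible when what is due depends on an event that has not yet occurred.

Suppose there are two equally likely states, and the agent first decides whether to enter.
Staying out gives both parties zero.
Entry is followed by an idle period, then by a public toss of a fair coin, and then by a period in which the agent guesses the state.
Let $\xi=2$ if his guess is right and $\xi=-2$ if it is wrong.
The agent receives $\xi-1$.
The principal receives $2-\xi$ after heads and $2-4\xi$ after tails.

\begin{proposition}
\label{prop:news}
In this example the commitment value is at least $1$.
Every equilibrium of the spot game, with or without the right to leave, gives the principal at most $0$, and so does every sequentially optimal policy.
\end{proposition}

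The principal wants to pay for entry only after heads, when information is cheap.
Anything she reveals before the toss, however, is also known after tails.

A changing state, as in \citet{Ely}, is a different obstacle.
Consider a stationary problem without irreversible actions in which the state follows a Markov chain with transition matrix $Q$, independently of the actions.
Flow payoffs depend on the current state, and experiments may depend on past and current states.

\begin{proposition}
\label{prop:markov}
Suppose $Q$ is invertible.
There is an optimal policy with the following property.
At every history on its path at which the agent is about to act and his belief about the current state has full support, his rent is zero and the principal cannot gain by revising the policy.
\end{proposition}

Every chain obtained by sampling a finite continuous-time chain has an invertible transition matrix.
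With two states, the proposition says that the principal needs to carry a debt only when she has revealed the current state, and so has nothing left with which to pay.

\section{Conclusion}
\label{sec:conclusion}

We have separated dynamic commitment into promises and threats.
When the state is fixed and no outside news intervenes, promises can always be paid in advance, whatever the agent's decision problem.
The value of long-term commitment is then exactly the value of being able to fall silent.

That value is zero in stationary problems and in stopping problems with a dead end.
In both classes, the commitment value computed in the literature is also an equilibrium payoff of a principal who can commit only to her next experiment.
Our analysis assumes finitely many states, observable actions, and an agent with no private information.
Relaxing either of the last two assumptions would require a different argument, because the principal would no longer know which rent she has to pay.

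\begin{thebibliography}{99}

\bibitem[Abreu(1988)]{Abreu}
Abreu, D. (1988): ``On the theory of infinitely repeated games with discounting,'' \emph{Econometrica}, 56, 383--396.

\bibitem[Abreu et~al.(1990)]{APS}
Abreu, D., D. Pearce, and E. Stacchetti (1990): ``Toward a theory of discounted repeated games with imperfect monitoring,'' \emph{Econometrica}, 58, 1041--1063.

\bibitem[Ball(2023)]{Ball}
Ball, I. (2023): ``Dynamic information provision: Rewarding the past and guiding the future,'' \emph{Econometrica}, 91, 1363--1391.

\bibitem[Bernasconi et~al.(2023)]{BCMM}
Bernasconi, M., M. Castiglioni, A. Marchesi, and M. Mutti (2023): ``Persuading farsighted receivers in MDPs: The power of honesty,'' arXiv:2306.12221.

\bibitem[Bizzotto et~al.(2021)]{BRV}
Bizzotto, J., J. R\"udiger, and A. Vigier (2021): ``Dynamic persuasion with outside information,'' \emph{American Economic Journal: Microeconomics}, 13, 179--194.

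\bibitem[Che et~al.(2023)]{CKM}
Che, Y.-K., K. Kim, and K. Mierendorff (2023): ``Keeping the listener engaged: A dynamic model of Bayesian persuasion,'' \emph{Journal of Political Economy}, 131, 1797--1844.

\bibitem[Chen and Liu(2026)]{CL}
Chen, Z., and Y. Liu (2026): ``Accelerator and brake: Dynamic persuasion with dead ends,'' arXiv working paper.

\bibitem[Ely(2017)]{Ely}
Ely, J.~C. (2017): ``Beeps,'' \emph{American Economic Review}, 107, 31--53.

\bibitem[Ely and Szydlowski(2020)]{ES}
Ely, J.~C., and M. Szydlowski (2020): ``Moving the goalposts,'' \emph{Journal of Political Economy}, 128, 468--506.

\bibitem[Escud\'e and Sinander(2023)]{EsS}
Escud\'e, M., and L. Sinander (2023): ``Slow persuasion,'' \emph{Theoretical Economics}, 18, 129--162.

\bibitem[Fudenberg et~al.(1990)]{FHM}
Fudenberg, D., B. Holmstr\"om, and P. Milgrom (1990): ``Short-term contracts and long-term agency relationships,'' \emph{Journal of Economic Theory}, 51, 1--31.

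\bibitem[Harris(1985)]{Harris}
Harris, C. (1985): ``Existence and characterization of perfect equilibrium in games of perfect information,'' \emph{Econometrica}, 53, 613--628.

\bibitem[H\"orner and Skrzypacz(2016)]{HS}
H\"orner, J., and A. Skrzypacz (2016): ``Selling information,'' \emph{Journal of Political Economy}, 124, 1515--1562.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E., and M. Gentzkow (2011): ``Bayesian persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

\bibitem[Koh and Sanguanmoo(2024)]{KS}
Koh, A., and S. Sanguanmoo (2024): ``Attention capture,'' arXiv:2209.05570.

\bibitem[Koh et~al.(2024)]{KSZ}
Koh, A., S. Sanguanmoo, and W. Zhong (2024): ``Persuasion and optimal stopping,'' arXiv:2406.12278, and subsequent revisions.

\bibitem[Liu(2025)]{Liu}
Liu, C. (2025): ``Motivating effort with information about future rewards,'' arXiv:2110.05643.

\bibitem[Orlov et~al.(2020)]{OSZ}
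Orlov, D., A. Skrzypacz, and P. Zryumov (2020): ``Persuading the principal to wait,'' \emph{Journal of Political Economy}, 128, 2542--2578.

\bibitem[Rockafellar(1970)]{Rock}
Rockafellar, R.~T. (1970): \emph{Convex Analysis}, Princeton University Press.

\bibitem[Tang and Subramanian(2024)]{TS}
Tang, D., and V.~G. Subramanian (2024): ``Information compression in dynamic information disclosure games,'' arXiv:2403.12204.

\bibitem[Zhao et~al.(2024)]{ZMRT}
Zhao, W., C. Mezzetti, L. Renou, and T. Tomala (2024): ``Contracting over persistent information,'' \emph{Theoretical Economics}, 19, 917--974; working paper arXiv:2007.05983.

\end{thebibliography}

\appendix
\part*{Appendix}
\section{Proofs}

Let $B_h$ be the set of triples $x$ such that
\[
\sum_\theta\mu_x(\theta)\min_{\Omega_h}v_\theta\;\leq\;v_x\;\leq\;\sum_\theta\mu_x(\theta)\max_{\Omega_h}v_\theta,
\]
and such that the same inequalities hold for $w$.
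These sets are compact and convex, $B_{ha}\subseteq B_h$, and $B_h$ contains the triple of every outcome at $h$.
The set of plays is compact, so payoffs are uniformly continuous.
Hence there are numbers $\varepsilon_n\to0$ such that, if $h$ has length $n$, any two triples in $B_h$ with the same belief differ by at most $\varepsilon_n$ in each payoff.

We use two consequences.
First, the one-shot deviation principle holds.
Second, fix strategies and attach to each history at node $h$ a triple in $B_h$ with the correct belief.
If each triple is the expectation of the next one, then the attached payoffs are the true expected payoffs, because the discrepancy is at most $\varepsilon_n$ for every $n$.
We call this the \emph{accounting property}.

\subsection{Two Preliminary Lemmas}

Call a set of triples \emph{full} if it is compact and contains a triple for every belief.
In this subsection, $E_h$ denotes the set of equilibrium triples in any one of three games: the spot game, the game without pledges, and the spot game with the right to leave.

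\begin{alemma}
\label{lem:exist}
In each of the three games, every $E_h$ is full.
\end{alemma}

\begin{proof}
We begin with the spot game and define three operations on full sets.
\begin{itemize}
\item For an experiment $\sigma$, let $\sigma F$ be the set of sums $\sum_sp_sx_s$ with $x_s\in F$ such that, for some belief $\mu$, we have $p_s\mu_{x_s}(\theta)=\mu(\theta)\sigma(s\mid\theta)$ for all $s$ and $\theta$.
\item For a finite family $(F_a)$, let $\mathsf A((F_a)_a)$ be the set of sums $\sum_a\alpha_ax_a$, where the triples $x_a\in F_a$ share a belief and the probability vector $\alpha$ is supported on the maximizers of $v_{x_a}$.
\item For a family $(F_i)$ whose union is compact, let $\mathsf P((F_i)_i)$ be the set of $x\in\bigcup_iF_i$ such that $w_x\geq\min\{w_y:y\in F_i,\ \mu_y=\mu_x\}$ for every $i$.
\end{itemize}
The first two operations yield full sets, since they are continuous images of sets defined by closed conditions.
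So does the third.
Each minimum is lower semicontinuous in the belief, which gives closedness, and at each belief a maximizer of $w_x$ over the union qualifies.
All three operations preserve inclusion.

For a family $F=(F_h)$ of full sets, define
\[
D_h(F)=\mathsf P\Big(\big(\mathsf A((\sigma_aF_{ha})_a)\big)_{(\sigma_a)}\Big),
\qquad
\Phi_h(F)=\mathsf P\big((\sigma D_h(F))_\sigma\big).
\]
The first $\mathsf P$ ranges over pledges and the second over experiments.
The corresponding unions are
\begin{equation}
\label{eq:unions}
\mathsf A\big((\conv F_{ha})_a\big)\qquad\text{and}\qquad\conv D_h(F),
\end{equation}
which are compact.
Thus $\Phi_h(F)$ is full.
It consists of the triples generated by one period of play, with continuations in $F$, in which no one-shot deviation is profitable.

Let $F^0=(B_h)$ and $F^{n+1}=\Phi(F^n)$.
Since $B_h$ is convex and contains every $B_{ha}$, we have $F^1_h\subseteq F^0_h$.
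The sequence therefore decreases to a family $F^\infty$ of full sets.

By compactness, $\sigma$ and $\mathsf A$ commute with decreasing intersections, and by Carath\'eodory's theorem so does $\conv$.
The same is true of both applications of $\mathsf P$.
Indeed, the unions converge by \eqref{eq:unions}, and for each index and belief the minimum over a decreasing sequence of compact sets converges to the minimum over their intersection.
Hence $F^\infty=\Phi(F^\infty)$.

Given $x\in F_h^\infty$, this identity supplies current behavior and a continuation triple in $F^\infty$ after every move, including every deviation.
Iterating defines a strategy profile.
It has triple $x$ by the accounting property, and it is an equilibrium by the one-shot deviation principle.
Conversely, $E_h\subseteq B_h$ and continuations of equilibria are equilibria, so $E_h\subseteq F_h^n$ for all $n$ by induction.
Thus $E_h=F_h^\infty$.

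Without pledges, the same proof applies with $F_{ha}$ in place of $\conv F_{ha}$ in \eqref{eq:unions}.
With the right to leave, a pledge may also name, in place of $\sigma_aF_{ha}$, the set $L_{ha}$ of triples generated by lotteries over the agent's optimal plays in $\Omega_{ha}$.
This set is full, lies in $B_{ha}$, and does not depend on $F$.
The proof applies with $L_{ha}\cup\conv F_{ha}$ in \eqref{eq:unions}.
\end{proof}

\begin{alemma}
\label{lem:upper}
In each of the three games, $E_h\subseteq K_h$.
In the spot game, $O^*$ is an outside option and $E_h\subseteq K_h^{O^*}$.
\end{alemma}

\begin{proof}
Since $\conv E_{ha}$ is full and convex, the minimum in \eqref{eq:Ostar} is finite, convex, and lower semicontinuous in $\mu$.
A finite convex function on a polytope is upper semicontinuous \citep[Theorem 10.2]{Rock}.
Hence $O_h^*$ is convex and continuous.

Fix an equilibrium and a history at which the agent is about to act, with node $g$ and belief $\nu$.
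He can secure $V_g(\nu)$ by following a fixed play.
In the spot game, each action $a'$ leads to a triple in $\conv E_{ga'}$ with belief $\nu$, so he can also secure $O_g^*(\nu)$.
Every action that he uses gives him at least these amounts.
Now sum over the finitely many histories on the path at which he takes action $a$ at node $g$, weighting by their probabilities.
Convexity gives \eqref{eq:obedience} for $V$, and in the spot game for $O^*$.

Summing \eqref{eq:obedience} over the actions at the starting node shows that $v_y\geq V_h(\mu_y)$ and $v_y\geq O_h^*(\mu_y)$ for all $y\in E_h$.
By convexity, both inequalities extend to $\conv E_h$.
Applying them at node $ha$ in \eqref{eq:Ostar} gives $O_h^*\geq O_{ha}^*$ and $O_h^*\geq\max_aV_{ha}=V_h$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:extreme}}

We suppress the superscript $O$.

\subsubsection*{Step 1: The recursive structure}

The sets $\Omega_{ga}$ are both open and closed, so both sides of \eqref{eq:obedience} are weakly continuous in $\rho$.
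The left side is linear and the right side is convex.
The obedient outcomes therefore form a compact convex set, and so does its linear image $K_h$.

Every outcome at $h$ is a mixture of its conditional distributions given the first action.
Each constraint involves just one of these conditional distributions and is homogeneous in its weight.
Hence
\begin{equation}
\label{eq:recursion}
K_h=\conv\bigcup_{a\in A(h)}\big\{x\in K_{ha}:v_x\geq O_h(\mu_x)\big\}.
\end{equation}
Because $O_h$ is convex, every $x\in K_h$ satisfies $v_x\geq O_h(\mu_x)$.

\subsubsection*{Step 2: Extreme points carry no rent}

Let $x$ be extreme in $K_h$.
By \eqref{eq:recursion}, $x\in K_{ha}$ for some $a$.
Suppose that $v_x-O_h(\mu_x)\geq\varepsilon>0$.

Then $x$ is also extreme in $K_{ha}$.
Otherwise it would be the midpoint of a nondegenerate segment in $K_{ha}$.
By continuity of $O_h$, every point $y$ of a short enough subsegment around $x$ would satisfy $v_y\geq O_h(\mu_y)$.
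That subsegment would lie in $K_h$ by \eqref{eq:recursion}, which is impossible.

Since $O_{ha}\leq O_h$, we also have $v_x-O_{ha}(\mu_x)\geq\varepsilon$.
The argument can therefore be repeated indefinitely.
It produces nodes $g$ of arbitrarily large length $n$ with $x\in K_g$ and
\[
\varepsilon\leq v_x-O_g(\mu_x)\leq v_x-V_g(\mu_x)\leq\varepsilon_n.
\]
This contradicts $\varepsilon_n\to0$ and proves part (i).

\subsubsection*{Step 3: Optimality is inherited}

Let $x\in M_h$.
Since $K_h$ is compact, convex, and finite-dimensional, $x=\sum_jp_jx_j$ for finitely many extreme points $x_j$ and weights $p_j>0$.
If some $x_j$ were not in $M_h$, replacing it with a point of $M_h$ that has the same belief would produce a point of $K_h$ with belief $\mu_x$ and a higher payoff for the principal.
Hence every $x_j$ lies in $X_h$.

Now let $x\in X_h$ and $a=a(x)$.
Write $x=\sum_jp_jx_j$ with $p_j>0$ and $x_j$ extreme in $K_{ha}$.
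Suppose some $x_j\notin M_{ha}$, and replace it with $y\in M_{ha}$ having the same belief.
Steps 1 and 2 give $v_y\geq O_{ha}(\mu_y)=v_{x_j}$.
The new average $x'$ thus lies in $K_{ha}$, has belief $\mu_x$, and satisfies $v_{x'}\geq v_x=O_h(\mu_x)$.
By \eqref{eq:recursion}, $x'\in K_h$.
Since $w_{x'}>w_x$, this contradicts $x\in M_h$. \qed

\subsection{Proof of Lemma \ref{lem:threat}}

We construct strategies under which a period at node $h$ begins with a \emph{target} in $M_h^O$ whose belief is the public belief.

The principal first runs an experiment that splits the target into points of $X_h^O$, as in Lemma~\ref{lem:extreme}(ii).
Let $x$ be the realized point.
For action $a(x)$, she pledges an experiment that splits $x$ into points of $X_{ha(x)}^O$, and the realized point becomes the next target.
For each other action $a'$, she pledges an experiment that splits the triple $y$ in the hypothesis into points of $E_{ha'}\cup M_{ha'}^O$.
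If the realized point is in $M_{ha'}^O$, it becomes the next target.
Otherwise the players switch to an equilibrium with that triple.
The agent chooses $a(x)$.

To treat deviations by the principal, fix an equilibrium $e(h,\mu)$ for each node and belief, using Lemma~\ref{lem:exist}.
If she runs a different experiment at $(h,\mu)$, play continues as $e(h,\mu)$ prescribes after that experiment.
If she makes a different pledge when the belief is $\mu$, play continues as $e(h,\mu)$ prescribes after an uninformative experiment and that pledge.

By the accounting property, all these triples are the true expected payoffs.
The agent obtains $v_x$ by complying and $v_y\leq v_x$ by deviating once.
At either of her stages, the principal obtains $W_h^O(\mu)$ by complying.
A deviation gives her a payoff that was also available to her in $e(h,\mu)$.
It is therefore at most her payoff in $e(h,\mu)$, which is at most $W_h^O(\mu)$ by Lemma~\ref{lem:upper}.
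No one-shot deviation is profitable, and so every target is an equilibrium triple. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{Step 1: A prepaid optimal policy}

Take $O=V$ and a point of $M$ with belief $\mu_0$.
Split it into points of $X$.
At a point $x\in X_h$, recommend $a(x)$.
If the agent complies, split $x$ into points of $X_{ha(x)}$, and if he does not, remain silent forever.
Lemma~\ref{lem:extreme}(ii) makes these splittings possible, and by the accounting property each point records the true expected payoffs.
Since $v_x=V_h(\mu_x)$, the policy is obedient and prepaid.
Since $w_x=W_h(\mu_x)$, it is sequentially optimal.
It is optimal by the choice of the starting point.

\subsubsection*{Step 2: The Bellman equation}

Let $(a,P)$ be feasible in \eqref{eq:bellman}.
Choose a point of $M_{ha}$ at each posterior of $P$, and let $x$ be the average of these points.
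Then $x\in K_{ha}$ and $v_x\geq\E_PV_{ha}\geq V_h(\mu)$, so $x\in K_h$ by \eqref{eq:recursion}.
Thus $W_h\geq\widehat W_h$.
As $K_h$ is convex, $W_h$ is concave, and so $W_h\geq\cav\widehat W_h$.

Conversely, for $x\in X_h$, the action and splitting of Step 1 satisfy $\E_PV_{ha(x)}=v_x=V_h(\mu_x)$ and $\E_PW_{ha(x)}=w_x$.
Hence $\widehat W_h(\mu_x)\geq w_x$.
Every point of $M_h$ is an average of such points, which gives $W_h\leq\cav\widehat W_h$.

\subsubsection*{Step 3: Equilibrium payoffs}

Lemma~\ref{lem:upper} shows that $O^*$ is an outside option and that no equilibrium of the spot game yields more than $W^{O^*}(\mu_0)$.
Together with Lemma~\ref{lem:exist}, it also shows that $K^{O^*}$, and hence $M^{O^*}$, contains a triple with belief $\mu_0$.
For $x\in X_h^{O^*}$ and $a'\neq a(x)$, let $y$ attain the minimum in \eqref{eq:Ostar} for action $a'$ and belief $\mu_x$.
Then $v_y\leq O_h^*(\mu_x)=v_x$.
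Lemma~\ref{lem:threat} now gives part (ii).

With the right to leave, Lemma~\ref{lem:upper} bounds every equilibrium payoff by $W(\mu_0)$.
Repeat the construction in the proof of Lemma~\ref{lem:threat} with $O=V$, letting the principal pledge to leave after each $a'\neq a(x)$.
Such an action gives the agent $V_{ha'}(\mu_x)\leq V_h(\mu_x)=v_x$.
The rest of that proof is unchanged, since Lemmas~\ref{lem:exist} and~\ref{lem:upper} cover this game.
This gives part (iii). \qed

\subsection{Proof of Theorem \ref{thm:dead}}

We write $t$ for the node at which the agent has reached date $t$ without stopping, so that $V_t(q)=\max_{s\geq t}v(q,s)$.

\subsubsection*{Step 1: Some equilibrium attains the commitment value}

We verify the hypothesis of Lemma~\ref{lem:threat} for $O=V$.
Let $x\in X_t$ with $t<T$, and let $\mu=\mu_x$, so that $v_x=V_t(\mu)$.
If $a(x)$ is to continue, stopping gives the agent $v(\mu,t)\leq v_x$, as required.

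Suppose $a(x)$ is to stop.
Then $x=(\mu,v(\mu,t),w(\mu,t))$ and $v(\mu,t+1)\leq v(\mu,t)$.
By Assumption~\ref{as:monotone}, stopping at $t+1$ is optimal for an agent who reaches that date with belief $\mu$ and hears nothing.
Thus
\[
y^0=\big(\mu,v(\mu,t+1),w(\mu,t+1)\big)\in K_{t+1}.
\]
If $y^0\in M_{t+1}$, take $y=y^0$.
This case always applies when $t\geq t^*$, because no later date is better for the principal in any state.

Otherwise $t<t^*$, and any $y\in M_{t+1}$ with belief $\mu$ satisfies $w_y>w(\mu,t+1)\geq w_x$.
Since $x\in M_t$, it follows that $y\notin K_t$.
By \eqref{eq:recursion}, $v_y<V_t(\mu)=v_x$.
This proves part (i).

\subsubsection*{Step 2: What silence guarantees}

Assume now that there are no ties.
Call $(t,\mu)$ \emph{exhausted} if $t=T$ or $v(\mu,t+1)<v(\mu,t)$.
By Assumption~\ref{as:monotone}, $(s,\mu)$ is then exhausted for all $s\geq t$.

Let $(t,\mu)$ be exhausted with $t\geq t^*$.
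We claim that, in every equilibrium, an agent with belief $\mu$ stops at $t$ after an uninformative pledge.
We also claim that, in every equilibrium starting at $(t,\mu)$, he stops at $t$ with probability one.
Both claims are trivial at $T$.
If they hold at $t+1$, continuing after an uninformative pledge gives him $v(\mu,t+1)<v(\mu,t)$, which proves the first claim at $t$.
The principal can therefore secure $w(\mu,t)$.
Every $w_\theta$ is strictly decreasing from $t$ onward, so the second claim follows.

Consequently, at any exhausted pair $(t,\mu)$, permanent silence guarantees the principal at least $w(\mu,t)$.
Indeed, the agent then stops at a date between $t$ and $\max\{t,t^*\}$, and this date is independent of the state.

\subsubsection*{Step 3: Every equilibrium attains the commitment value}

Represent the prepaid optimal policy as a finite tree of messages.
Message $n$ has a date $t_n$ and a vector $q_n\in\R_+^\Theta$ of joint probabilities of reaching $n$ in each state.
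The vectors at date $0$ sum to $\mu_0$.
At a message that recommends stopping, $V_{t_n}(q_n)=v(q_n,t_n)$.
At a message that recommends continuing, $q_n$ is the sum of the vectors of its children $c$, and
\begin{equation}
\label{eq:onestep}
\sum_cV_{t_n+1}(q_c)\geq v(q_n,t_n).
\end{equation}
The sum of $w(q_n,t_n)$ over stopping messages is $W(\mu_0)$.

By Assumption~\ref{as:monotone} and the absence of ties, each $v_\theta$ increases strictly up to a date $\tau_\theta$ and decreases strictly afterward.
Let $\theta^+$ have the latest peak $\tau^+$, and let $e^+$ be the corresponding unit vector.
Every continuing message has $t_n<\tau^+$, since otherwise the left side of \eqref{eq:onestep} would equal $v(q_n,t_n+1)<v(q_n,t_n)$.
For $t<\tau^+$ and any $q\geq0$, the maximum defining $V_{t+1}(q)$ is attained at a date in $[t+1,\tau^+]$.
Therefore
\begin{equation}
\label{eq:top}
V_{t+1}(q+\varepsilon e^+)\geq V_{t+1}(q)+\varepsilon v_{\theta^+}(t+1)\qquad\text{for all }\varepsilon\geq0.
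\end{equation}

For small $\varepsilon>0$, we modify the tree in three ways.
The new messages are called \emph{residual}, and they have no children.

First, consider a stopping message with $t_n<T$ and $v(q_n,t_n+1)=v(q_n,t_n)$.
As there are no ties, some state in the support of $q_n$ has $v_\theta(t_n+1)>v_\theta(t_n)$.
Move mass $\varepsilon$ of this state to a residual message with the same parent, or to a residual initial message if $t_n=0$.
All stopping messages are now exhausted.
Inequality \eqref{eq:onestep} is preserved because each $V_t$ is subadditive.

Second, for each continuing message $n$, add $\varepsilon e^+$ to $n$ and to each of its ancestors, and give $n$ a residual child with vector $\varepsilon e^+$.
Suppose a continuing message at date $t$ receives $k\varepsilon e^+$ in total, where $k\geq1$.
Its children together receive the same amount.
By \eqref{eq:top}, the left side of \eqref{eq:onestep} rises by at least $k\varepsilon v_{\theta^+}(t+1)$, while the right side rises by $k\varepsilon v_{\theta^+}(t)$.
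Hence \eqref{eq:onestep} is now strict.

Third, the initial vectors now sum to $\mu_0+\ell\varepsilon e^+$, where $\ell$ is the number of continuing messages.
Multiply every vector in the tree by $\mu_0(\theta^+)/(\mu_0(\theta^+)+\ell\varepsilon)$.
The initial vectors then sum to at most $\mu_0$ in each coordinate, and we assign the difference to a residual initial message.

Let the principal generate the initial messages by her first experiment, and run no further first-stage experiments.
At each continuing message she pledges the splitting into its children, and at each stopping or residual message she falls silent.
Fix the agent's strategy in any equilibrium.
At a continuing message, continuing secures him the left side of \eqref{eq:onestep}, up to normalization, so he continues.
At a stopping message, Step 2 applies.
Residual messages have total probability of order $\varepsilon$, and payoffs are bounded.
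The principal's payoff from this strategy is thus at least $W(\mu_0)$ minus a term that vanishes with $\varepsilon$.
Together with Lemma~\ref{lem:upper}, this proves part (ii).

\subsubsection*{Step 4: A trough creates a commitment gap}

If $w$ is not quasi-concave, there are times $s_0<s_2<s_4$ with $w(s_2)<\min\{w(s_0),w(s_4)\}$.
By continuity, we can choose $s_3\in(s_2,s_4)$ and then $s_1\in(s_0,s_2)$ such that
\[
w(s_0)>w(s_3)>w(s_1)>w(s_2).
\]
Relabel $s_0,\ldots,s_3$ as dates $0,\ldots,3$, and let $T=3$.
Let $\mu$ be the probability of state $H$, and set
\[
v(\mu,t+1)-v(\mu,t)=\mu-\frac{t+1}{4}\quad(t=0,1,2),\qquad\mu_0=\frac15.
\]
Assumption~\ref{as:monotone} holds.
Without information the agent stops at $0$, so $W(\mu_0)=w(0)$.

We claim that every equilibrium starting at date $1$ with belief $\mu$ gives the agent at least $v(\mu,1)+\mu/3$.
This is clear if $\mu=0$.
If $\mu\geq3/4$, stopping at date $2$ gives him $v(\mu,1)+\mu-1/2$, which is enough.

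Let $0<\mu<3/4$.
The agent continues at date $2$ only if his belief is at least $3/4$, so he reaches date $3$ with probability at most $4\mu/3$.
The principal therefore obtains at most $w(1)+\frac{4\mu}{3}(w(3)-w(1))$.
She can approach this bound by splitting $\mu$ into $0$ and a belief slightly above $3/4$ and then remaining silent.
Hence every equilibrium attains the bound.
It follows that the agent never stops at date $2$, that he reaches date $3$ with probability $4\mu/3$, and that he always reaches it in state $H$.
His payoff is
\[
v(\mu,1)+\Big(\mu-\frac12\cdot\frac{4\mu}3\Big)+\Big(\mu-\frac34\cdot\frac{4\mu}3\Big)=v(\mu,1)+\frac\mu3,
\]
which proves the claim.

The bound in the claim is linear in $\mu$.
Whatever the principal does at date $0$, continuing thus gives the agent an expected payoff of at least $v(\mu_0,0)-\frac1{20}+\frac1{15}>v(\mu_0,0)$.
In no equilibrium does he stop at date $0$ with probability one, and so the principal obtains less than $w(0)$. \qed

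\subsection{Proof of Proposition \ref{prop:goodnews}}

\subsubsection*{Step 1: The function $S$ is a survival function}

Each late date is the unique optimum at its posterior and is at least $t^*$.
Hence $G>v(\mu_b,t)$ for all $t\leq t_b$.
The properties of the optimal outcome give, for every $t$,
\begin{equation}
\label{eq:participation}
bv_L(t_b)+(1-b)G=v(\mu_0,t_0)\geq v(\mu_0,t)=bv_L(t)+(1-b)v(\mu_b,t),
\end{equation}
with equality at $t=t_0$.
The equality implies $b(v_L(t_0)-v_L(t_b))>0$, so $b>0$ and $t_b>t_0$.
It also gives $S(t_0)=1$, while the inequality gives $S\leq1$.
Since $v_L$ decreases after $\tau(0)\leq t_0$, we have $S\geq0$, and clearly $S(t_b)=0$.

Define
\[
\mu_t=\frac{\mu_0S(t)}{b+(1-b)S(t)}\leq\mu_0.
\]
Multiplying \eqref{eq:S} by its denominator and differentiating yields
\[
(1-b)\big(G-v(\mu_b,t)\big)S'(t)=\big(b+(1-b)S(t)\big)\big(\mu_tv_H'(t)+(1-\mu_t)v_L'(t)\big).
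\]
For $t>t_0$ we have $t>\tau(\mu_t)$, so the right side is negative.
Thus $S$ is strictly decreasing.

\subsubsection*{Step 2: The policy is prepaid and sequentially optimal}

Before $t_0$, the agent expects $v(\mu_0,t_0)$, which is his no-information payoff.
Suppose nothing has been announced by $t\in[t_0,t_b]$.
His belief is then $\mu_t$, and by \eqref{eq:S} he expects
\[
\frac{bv_L(t_b)+(1-b)S(t)G}{b+(1-b)S(t)}=v(\mu_t,t)=\max_{s\geq t}v(\mu_t,s).
\]
After the announcement of a late date, that date is his own optimum and he hears nothing more.
His rent is therefore zero at every history, and the policy is obedient.
It induces the optimal outcome by construction.

At any date, the histories on the path fall into finitely many events of positive probability, according to which late date, if any, has been announced.
The belief and the continuation are constant on each event.
Suppose that on one of them another obedient continuation were better for the principal, and substitute it into the policy from the outset.
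The new continuation gives the agent at least his no-information payoff, which is what he had before.
All earlier recommendations thus remain obedient.
The principal's date-zero payoff rises strictly, which contradicts the optimality of the outcome. \qed

\subsection{Proof of Proposition \ref{prop:nopledge}}
\label{app:nopledge}

Let $\tilde t$ be the realized stopping date.
We prove the following statement by backward induction on $t\leq t^*$.
In every equilibrium starting at $(t,\mu)$ with $0<\mu<m_{t^*}$, we have $\tilde t\leq t^*$, the agent's payoff is $V_t(\mu)$, and
\begin{equation}
\label{eq:pipette}
\Pr(\tilde t>s)=\frac{\mu}{\max\{\mu,m_s\}},\qquad\Pr(H,\ \tilde t>s)=\mu\qquad\text{for }t\leq s<t^*.
\end{equation}
At belief $0$, the agent's payoff is trivially $V_t(0)$.
For $t=t^*$, the statement follows from Step 2 of the proof of Theorem~\ref{thm:dead}.
That step uses only uninformative pledges, Assumption~\ref{as:monotone}, and the strict decrease of $w$ after $t^*$.

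Suppose the statement holds at all dates after $t$.
At any date $s\in[t,t^*)$, an agent with belief $\nu<m_s$ stops, because continuing gives him $V_{s+1}(\nu)=v(\nu,s+1)<v(\nu,s)$.
An agent with belief $\nu>m_s$ continues.
The first observation gives $m_s\Pr(\tilde t>s)\leq\Pr(H,\tilde t>s)\leq\mu$.
Therefore
\[
\E\,w(\tilde t)\leq\E\,w(\min\{\tilde t,t^*\})\leq w(t)+\sum_{s=t}^{t^*-1}\big(w(s+1)-w(s)\big)\frac{\mu}{\max\{\mu,m_s\}}.
\]

Take $\varepsilon>0$ with $m_{t^*-1}+\varepsilon<m_{t^*}$.
At each date $s<t^*$, let the principal split any belief in $(0,m_s+\varepsilon)$ into $0$ and $m_s+\varepsilon$, and let her otherwise remain silent.
The agent then stops by $t^*$, and he continues beyond $s$ with probability at least $\mu/\max\{\mu,m_s+\varepsilon\}$.
Letting $\varepsilon\to0$ shows that every equilibrium attains the upper bound.
Both inequalities are then equalities, which gives $\tilde t\leq t^*$ and \eqref{eq:pipette}.
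The agent's payoff is
\[
v(\mu,t)+\sum_{s=t}^{t^*-1}k_s\big(\Pr(H,\tilde t>s)-m_s\Pr(\tilde t>s)\big)=v(\mu,t)+\sum_{s=t}^{t^*-1}k_s\max\{\mu-m_s,0\}=V_t(\mu).
\]
This completes the induction. \qed

\paragraph{The bandit model on fine grids.}
In that model, the derivative of $v(\mu,t)$ with respect to $t$ equals
\[
p_0\lambda(y_H-y_L)e^{-(\lambda+r)t}\big(\mu-\bar\mu(t)\big),
\]
where $\bar\mu$ is continuous and strictly increasing and $\bar\mu(t^*)=\mu^*$.
Consider grids that extend beyond $\tau(1)$ and have no ties.
Each $m_t$ is a weighted average of $\bar\mu$ over one period, so Proposition~\ref{prop:nopledge} applies when $\mu_0<\mu^*$ and the grid is fine.
Its outcome converges to the gradual outcome in Proposition~3 of \citet{CL}.
That outcome is obedient and differs from their unique optimum, so it yields strictly less than the continuous-time commitment value.

For the spot game, fix $t'\in(t_0,t_b)$.
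Draw the stopping date from the continuous-time optimum, reveal it at the last grid date before $t'$, and let the agent choose freely afterward.
Since $v_L(t')>v_L(t_b)$, equation \eqref{eq:participation} shows that he is willing to wait for this message on all fine grids.
Refining the grid and then letting $t'\to t_b$, we see that the lower limit of the commitment values on the grids is at least the continuous-time value.
By Theorem~\ref{thm:dead}(ii), these commitment values are the equilibrium payoffs of the spot game.

\subsection{Proof of Theorem \ref{thm:stationary}}

Extend the flow payoffs linearly to beliefs, and let $C$ bound $|f_A|$ and $|f_P|$.
At the initial node, $V(\mu)=\max_af_A(\mu,a)$ for every $\Delta$.

\subsubsection*{Step 1: The spot game}

Let $h$ be a node of length $t$ at which no irreversible action has been taken.
Let $T_h$ be the map on triples that keeps the belief, multiplies the two payoffs by $\delta_A^t$ and $\delta_P^t$, and adds the expected payoffs from the actions in $h$.
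This is an affine bijection from $K$ to $K_h$.
It maps $M$ onto $M_h$, and it preserves zero rent.

Let $x\in X_h$ and $a'\neq a(x)$.
If $a'$ is reversible, then $y=T_{ha'}T_h^{-1}x$ lies in $M_{ha'}$, has belief $\mu_x$, and has zero rent.
If $a'$ is irreversible, only one play remains, and its triple $y$ has the same three properties.
In both cases $v_y=V_{ha'}(\mu_x)\leq V_h(\mu_x)=v_x$.
Lemma~\ref{lem:threat} gives part (i).

\subsubsection*{Step 2: Slowing down a prepaid policy}

Fix a period length $\Delta_0$, and let $\gamma_i=e^{-r_i\Delta_0}$.
The prepaid optimal policy for $\Delta_0$ is a finitely branching tree of \emph{stages}.
An initial experiment selects a stage of depth $0$.
Stage $n$ has a belief $\mu_n$ and an action $a_n$.
If $a_n$ is irreversible, the stage has no children, and $f_A(\mu_n,a_n)=V(\mu_n)$.
Otherwise an experiment selects a child $c$, and
\begin{equation}
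\label{eq:stage}
V(\mu_n)=(1-\gamma_A)f_A(\mu_n,a_n)+\gamma_A\E\,V(\mu_c).
\end{equation}

Let $u_k$ be the principal's expected flow payoff in period $k$ under this policy, and define $J(\beta)=(1-\beta)\sum_k\beta^ku_k$.
Then $J(\gamma_P)=W^{\Delta_0}$.
Termwise differentiation gives $|J'(\beta)|\leq2C/(1-\beta)$, so
\begin{equation}
\label{eq:J}
J(\beta)\geq W^{\Delta_0}-2C\left|\log\frac{1-\beta}{1-\gamma_P}\right|.
\end{equation}

For $\Delta<\Delta_0$, define
\[
p=\frac{e^{r_A\Delta}-1}{e^{r_A\Delta_0}-1},\qquad\beta_i=\frac{\delta_ip}{1-\delta_i+\delta_ip}.
\]
If a stage ends with probability $p$ after each period of length $\Delta$, then $\beta_i$ is the weight that player $i$ puts on subsequent stages.
Since $(1-\beta_i)/\beta_i=(e^{r_i\Delta}-1)/p$, we have $\beta_A=\gamma_A$.
As $\Delta\to0$, we have $p\to0$ and $\beta_P\to\beta^*$, where
\begin{equation}
\label{eq:betastar}
\frac{1-\beta^*}{\beta^*}=\frac{r_P}{r_A}\big(e^{r_A\Delta_0}-1\big).
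\end{equation}

\subsubsection*{Step 3: Removing stages that cannot be enforced}

For each belief $\mu$, fix an equilibrium $e(\mu)$ of the game without pledges with period length $\Delta$.
It exists by Lemma~\ref{lem:exist}, and it gives the agent at least $V(\mu)$.
Let $\underline w(\mu)$ be the principal's payoff in $e(\mu)$.

Fix a depth $d$, and let $\eta=2Cp$.
Working backward from depth $d$, we label each stage as active or inactive and assign it payoffs $(v_n,w_n)$.
An inactive stage is assigned the payoffs of $e(\mu_n)$.
All stages of depth $d$ are inactive.
At a smaller depth, compute
\[
\hat v_n=(1-\beta_A)f_A(\mu_n,a_n)+\beta_A\E\,v_c,\qquad
\hat w_n=(1-\beta_P)f_P(\mu_n,a_n)+\beta_P\E\,w_c,
\]
or take the flow payoffs themselves if $a_n$ is irreversible.
If $\hat w_n\geq\underline w(\mu_n)+\eta$, the stage is active and is assigned $(\hat v_n,\hat w_n)$.
Otherwise it is inactive.

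By \eqref{eq:stage} and $\beta_A=\gamma_A$, induction gives $v_n\geq V(\mu_n)$ at every stage.
Moreover, $|w_n|\leq C$, and $w_n\geq\hat w_n-\eta$ at all depths below $d$.
Let $\bar w$ be the expectation of $w_n$ over stages of depth $0$.
Relative to $J(\beta_P)$, at most $\eta$ is lost at each depth below $d$, and at most $2C\beta_P^d$ is lost at depth $d$.
Hence
\begin{equation}
\label{eq:wbar}
\bar w\geq J(\beta_P)-2C\beta_P^d-d\eta.
\end{equation}

\subsubsection*{Step 4: An equilibrium without pledges}

We show that $N^\Delta\geq\bar w$.
If $\bar w<\underline w(\mu_0)$, the equilibrium $e(\mu_0)$ suffices.
Otherwise consider the following strategies.

The principal begins with the initial experiment.
At an active stage $n$, the agent takes $a_n$.
If he does so and $a_n$ is reversible, her next experiment selects a child with probability $p$, as in Step 2.
With the remaining probability, which is the same in all states, it reveals nothing and the stage stays at $n$.
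If he takes another reversible action, her next experiment is uninformative and the stage stays at $n$.
After an irreversible action, all payoffs are determined.

Whenever an experiment selects an inactive stage $n$, the first experiment of $e(\mu_n)$ is run as part of it, and play follows $e(\mu_n)$ from then on.
If the principal deviates at belief $\mu$ before this happens, play continues as $e(\mu)$ prescribes after the experiment she chose.

At an active stage with a reversible action, the principal's normalized continuation payoff is the solution of
\[
w_n=(1-\delta_P)f_P(\mu_n,a_n)+\delta_P\big(p\,\E\,w_c+(1-p)w_n\big).
\]
By the definition of $\beta_P$, this is the payoff assigned in Step 3.
The same holds for the agent.

A one-shot deviation gives the agent at most $(1-\delta_A)V(\mu_n)+\delta_Av_n$ if it is reversible, and at most $V(\mu_n)$ if it is irreversible.
Neither exceeds $v_n$.
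A deviation by the principal at belief $\mu$ gives her at most $\underline w(\mu)$.
By complying she obtains $\bar w\geq\underline w(\mu_0)$ in the first period.
At an active stage she obtains either $w_n$ or $p\,\E\,w_c+(1-p)w_n$, and both are at least $w_n-2Cp\geq\underline w(\mu_n)$.
The strategies therefore form an equilibrium.

\subsubsection*{Step 5: Taking limits}

In \eqref{eq:wbar}, let $\Delta\to0$ and then $d\to\infty$.
Using \eqref{eq:J}, we obtain
\[
\liminf_{\Delta\to0}N^\Delta\geq J(\beta^*)\geq W^{\Delta_0}-2C\left|\log\frac{1-\beta^*}{1-\gamma_P}\right|.
\]
By \eqref{eq:betastar}, the logarithm vanishes as $\Delta_0\to0$.
Hence $\liminf_{\Delta\to0}N^\Delta\geq\limsup_{\Delta\to0}W^\Delta$.
Lemma~\ref{lem:upper} gives $N^\Delta\leq W^\Delta$, so both converge to the same limit. \qed

\subsection{Proof of Proposition \ref{prop:news}}

Suppose the principal commits to reveal the state after heads and nothing after tails.
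The expectation of $\xi$ is then $2$ after heads and $0$ after tails.
The agent is willing to enter, and the principal obtains $1$.

Now consider the idle period that follows entry, with belief $\mu$.
Let $\Gamma(\mu)=2|2\mu-1|$, which is the expectation of $\xi$ under the agent's best guess at that belief.
Whatever is disclosed later, the expectation of $\xi$ is at least $\Gamma(\mu)$ after each side of the coin.
Silence makes it exactly $\Gamma(\mu)$ after both, and the principal's payoff is strictly decreasing in each of these expectations.
In an equilibrium, or under a sequentially optimal policy, both expectations therefore equal $\Gamma(\mu)$.
The agent enters only if he expects $\E\,\Gamma(\mu)\geq1$.
The principal's payoff from entry is then $2-\frac52\E\,\Gamma(\mu)\leq-\frac12$, while staying out gives her $0$. \qed

\subsection{Proof of Proposition \ref{prop:markov}}

The no-information payoff is continuous and convex, and it satisfies
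\[
V(\mu)=(1-\delta_A)\max_af_A(\mu,a)+\delta_AV(\mu Q).
\]
Consider the distributions of $(\theta_t,a_t)_{t\geq0}$ with two properties.
First, given all states and actions up to period $t$, the next state has distribution $Q(\theta_t,\cdot)$.
Second, given $a_0,\ldots,a_t$, the agent's normalized continuation payoff is at least $V$ evaluated at his belief about $\theta_t$.
These are the outcomes of obedient policies, and they form a compact convex set.
Let $K$ be the corresponding set of triples, where the belief concerns $\theta_0$.

For an action $a$, let $K(a)$ be the set of triples
\begin{equation}
\label{eq:markov}
x=\big(\mu,\ (1-\delta_A)f_A(\mu,a)+\delta_Av',\ (1-\delta_P)f_P(\mu,a)+\delta_Pw'\big)
\end{equation}
such that $x'=(\mu Q,v',w')\in K$ and $v_x\geq V(\mu)$.
Conditioning on the first action gives $K=\conv\bigcup_aK(a)$.

Let $x$ be an extreme point of $K$ whose belief $\mu$ has full support, and suppose its rent $\varepsilon$ is positive.
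Then $x\in K(a)$ for some $a$, and the rent of $x'$ is at least $\varepsilon/\delta_A$.
Since $Q$ is invertible, \eqref{eq:markov} defines an injective affine map from $x'$ to $x$.
Because $\mu$ has full support and $\varepsilon>0$, this map sends all points of $K$ near $x'$ into $K(a)$.
Hence $x'$ is also extreme in $K$.
Its belief $\mu Q$ has full support, since $Q$ has no zero column.
Repeating the argument produces points of $K$ with rents of at least $\varepsilon/\delta_A^n$ for every $n$, which is impossible.
Thus every extreme point whose belief has full support has zero rent.

Split an optimal triple into extreme points.
At each extreme point $x\in K(a)$, recommend $a$, and in the next period split $x'$ into extreme points.
Remain silent after disobedience.
By discounting, the triples record the true continuation payoffs, so this policy is obedient and optimal.
It leaves zero rent whenever the belief has full support.
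At such a history, any other obedient continuation gives the agent weakly more and therefore preserves all earlier constraints.
If it gave the principal strictly more, the original policy would not be optimal. \qed

\end{document}
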